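\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Matrix integrals with arbitrary Dyson index]{Matrix integrals with arbitrary Dyson index and the Pfaffianized Leznov lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition functions of the orthogonal and symplectic ensembles are known to solve the Pfaffianized Leznov lattice and its semi-discrete version. We extend the first bilinear equation of both systems to every Dyson index $\beta>0$. For every nonnegative weight and every matrix size it becomes an inequality. The direction reverses at $\beta=1$ for the orthogonal coupling and at $\beta=4$ for the symplectic coupling, and the inequality is strict for all other $\beta$. Hence the validity of the equation for one weight at one point already determines $\beta$. The proof replaces Pfaffian identities by a comparison of crossing probabilities for pairs of Gelfand--Tsetlin patterns.
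\end{abstract}
\maketitle

\section{Introduction}

Eigenvalue integrals are a standard source of $\tau$-functions. For a weight $\omega\ge0$ on $(0,\infty)$, put
\begin{equation}\label{Z}
Z_N[\omega]=\frac1{N!}\int\prod_{1\le i<j\le N}|t_i-t_j|^\beta\prod_{i=1}^N\omega(t_i)\,dt_i,\qquad Z_0=1.
\end{equation}
Once times are inserted in the weight, $\beta=2$ gives a $\tau$-function of the Toda hierarchy \cite{GMMMO}, and $\beta=1,4$ give $\tau$-functions of the coupled KP hierarchy, or Pfaff lattice \cite{AvM,Kakei}. Differential-difference and discrete equations follow the same pattern \cite{HZL,LL}. The unitary integral solves a bilinear equation, and the other two solve its Pfaffianization in the sense of Hirota and Ohta \cite{HO}.

The Leznov lattice \cite{Leznov} has the bilinear form \cite{HT}
\begin{subequations}
\begin{align}
&(D_yD_z-2e^{D_n}+2)f_n\cdot f_n=0,\label{L1}\\
&(D_xD_y-2D_ze^{D_n})f_n\cdot f_n=0,
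\end{align}
\end{subequations}
where $D_x,D_y,D_z$ are Hirota derivatives and $e^{D_n}f_n\cdot f_n=f_{n+1}f_{n-1}$. Its Pfaffianization \cite{ZHT} is a system of four equations. The first is $R=0$, where
\begin{equation}\label{R}
R=(D_yD_z-2e^{D_n}+2)f_n\cdot f_n+2g_n\hat g_n .
\end{equation}
When $y$ is replaced by a discrete variable $m$, the first equation of the Pfaffianized system \cite{YTH} is $R'=0$, where
\begin{equation}\label{Rd}
R'=D_zf^n_m\cdot f^n_{m-2}+2f^n_mf^n_{m-2}-2f^{n+1}_mf^{n-1}_{m-2}+g^n_{m-2}h^n_m .
\end{equation}
Shen and Yu \cite{SY} solved the Leznov lattice and its discretizations by integrals \eqref{Z} with $\beta=2$. They solved both Pfaffianized systems by integrals with $\beta=1,4$, which are of Jacobi type in the semi-discrete case.

Much less is known for other $\beta$, where the formulae of Andr\'eief and de Bruijn no longer give determinants or Pfaffians. Mironov, Morozov and Zakirova \cite{MMZ} computed the failure of the KP equation for the Gaussian weight and asked what remains of integrability. Sinclair \cite{S1,S2} has recently derived Hirota identities of a different form from hyperpfaffians, for $\beta$ an even square. We know of no earlier result on \eqref{R} or \eqref{Rd} for general $\beta$. In this paper we determine the signs of both expressions for all $\beta>0$ and all weights.

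Throughout, $w\ge0$ is a measurable function that is not almost everywhere zero. We assume only that, at the parameter values considered, the integrals that occur converge absolutely and may be differentiated under the integral sign.

\begin{theorem}\label{main}
Let $\beta>0$, $k\in\{1,2\}$, $N\ge k$ and $s=k\beta/2$.

\textup{(i)} On $(0,1)$ take the Jacobi type weight
\[
\omega^n_m(t)=t^{sn}(1-t)^{-m\sqrt\beta/2}
\exp\big(s[-2zt^{-1}+(4t^{-1}-4t^{-2})x]\big)\,w(t),
\]
and put $f^n_m=Z_N[\omega^n_m]$, $g^n_m=Z_{N-k}[\omega^{n+1}_m]$, $h^n_m=2Z_{N+k}[\omega^{n-1}_m]$. Then at every point
\[
\sgn R'=\sgn(4-k^2\beta).
\]

\textup{(ii)} On $(0,\infty)$ take the weight
\[
\omega_n(t)=t^{sn}\exp\big(s[yt-zt^{-1}-xt^{-2}]\big)\,w(t),
\]
and put $f_n=Z_N[\omega_n]$, $g_n=Z_{N+k}[\omega_{n-1}]$, $\hat g_n=Z_{N-k}[\omega_{n+1}]$. Then at every point
\[
\sgn R=\sgn(4-k^2\beta).
\]
\end{theorem}

Here $\sgn0=0$. The cases $(k,\beta)=(2,1)$ and $(1,4)$ are the orthogonal and symplectic integrals of \cite{SY}, with $h^n_m$ normalized to match the coefficient in \eqref{Rd}. The theorem thus places each of these identities in a family of inequalities that covers all $\beta>0$. It also gives a pointwise converse: if $\beta\ne4/k^2$, no choice of $w$ and $N$ makes these integrals satisfy the Pfaffianized system, even at one point.

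The proof borrows several ideas. Working with two copies of a system is a classical method for correlation inequalities \cite{Gin}. The exchange of two height functions on a cluster is Sheffield's cluster swapping \cite{Sh}; see \cite{Lam} for lozenge tilings and \cite{KW} for boundary connections in double dimers. Lemma \ref{GT}(iii) is an identity of Edwards--Sokal type \cite{ES}. The argument was suggested by the level lines and sign clusters of the Gaussian free field \cite{SS,Lu}, although no result about that field is used. What we add is a rounding of real charges to lattice paths, which brings every $\beta$ within reach of these tools, and the comparison in Proposition \ref{B}.

In section 2 we express products of matrix integrals through crossing probabilities and obtain an inequality for the Leznov lattice itself. In section 3 we treat the coupling term and prove Theorem \ref{main}. Section 4 contains concluding remarks.

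\section{Matrix integrals and the Leznov lattice}

From now on
\[
b=\sqrt\beta,\qquad \alpha=kb/2,
\]
so that $s=\alpha b$ and $\sgn(4-k^2\beta)=\sgn(1-\alpha)$.

\subsection{Products of two matrix integrals}
Let $\Sigma_j$ be the set of $\sigma\in\{\pm1\}^{2N}$ with $\sum_i\sigma_i=2j$. For $0<t_1<\dots<t_{2N}$ write
\[
V(\sigma)=\prod_{i<l}(t_l-t_i)^{\beta\sigma_i\sigma_l/2},\qquad
\av{\phi}_j=\sum_{\sigma\in\Sigma_j}V(\sigma)\phi(\sigma).
\]
Merge the variables of two integrals, and let $\sigma_i=1$ when $t_i$ belongs to the first. For a positive function $u$ this gives
\begin{equation}\label{dup}
Z_{N+j}[\omega u]\,Z_{N-j}[\omega/u]=\int\Big\langle\prod_iu(t_i)^{\sigma_i}\Big\rangle_j\,d\mu_\omega ,
\end{equation}
where $d\mu_\omega=\prod_{i<l}(t_l-t_i)^{\beta/2}\prod_i\omega(t_i)\,dt_i$ on ordered $2N$-tuples. For our weights this is a nonzero positive measure. If a time $\tau$ enters the weight through $e^{\tau v(t)}$, then $D_\tau$ inserts the factor $\sum_i\sigma_iv(t_i)$. With a parameter $c>t_{2N}$, put
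\begin{gather*}
X=b\sum_i\sigma_i\log t_i,\qquad Y=b\sum_i\sigma_it_i,\\
Q=-b\sum_i\frac{\sigma_i}{t_i},\qquad
B=-\frac b2\sum_i\sigma_i\log\Big(1-\frac{t_i}c\Big).
\end{gather*}
These four functions are odd in $\sigma$, while $V$ is even. By \eqref{dup} we have $R'=2\int\rho'\,d\mu_{\omega^n_{m-1}}$ and $R=2\int\rho\,d\mu_{\omega_n}$, where
\begin{align}
\rho'&=\av{(1+\alpha Q)e^B}_0-\av{e^{B+\alpha X}}_0+\av{e^{B-\alpha X}}_k\qquad(c=1),\label{rhod}\\
\rho&=\av{1+\tfrac12\alpha^2YQ}_0-\av{e^{\alpha X}}_0+\av{e^{-\alpha X}}_k.\label{rho}
\end{align}
It therefore suffices to show that these finite sums have the sign of $1-\alpha$ for all $t_1<\dots<t_{2N}$.

\subsection{Pairs of Gelfand--Tsetlin patterns}
Let $\Lambda=\{0,\dots,2M\}\times\{0,\dots,M\}$, with edges in the directions $(1,0)$, $(0,1)$ and $(1,1)$. This graph triangulates a rectangle. A \emph{height function} is a map $F:\Lambda\to\mathbb Z$ that increases by $0$ or $1$ along each of these directed edges and satisfies
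\[
F(0,j)=F(i,0)=0,\qquad F(2M,j)=j.
\]
The set $U_j=\{i:F(i,j)>F(i-1,j)\}$ has $j$ elements $u^j_1<\dots<u^j_j$, and the edge conditions say that $u^j_l\le u^{j-1}_l<u^j_{l+1}$. So height functions are Gelfand--Tsetlin patterns. The number of those with a given top row $U_M=\{u_1<\dots<u_M\}$ is $\prod_{i<j}(u_j-u_i)/(j-i)$; see \cite{CLP}.

A \emph{path} is a map $\gamma:\{0,\dots,M\}\to\mathbb Z$ with $\gamma(0)=\gamma(M)=0$ and increments in $\{0,\pm1\}$. Put $\hat\gamma(2i)=\gamma(i)$. Let $\hat\gamma(2i+1)$ be the common value of $\gamma(i)$ and $\gamma(i+1)$ if they agree, and the odd one of the two otherwise. This is a nondecreasing function of $\gamma(i)+\gamma(i+1)$, so $\gamma\mapsto\hat\gamma$ preserves order. Let $\Omega(\gamma)$ be the set of pairs $(F,F')$ of height functions with
\begin{equation}\label{top}
F(i,M)=\lfloor i/2\rfloor+\lceil\hat\gamma(i)/2\rceil,\qquad
F'(i,M)=\lfloor i/2\rfloor-\lfloor\hat\gamma(i)/2\rfloor .
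\end{equation}
Call $i$ a \emph{step} if $e_i=\hat\gamma(i)-\hat\gamma(i-1)\ne0$. The function $\hat\gamma$ leaves an even value only at odd $i$, and an odd value only at even $i$. Hence \eqref{top} describes two $M$-element top rows. Upward steps belong to the first row only, downward steps to the second only, the remaining even sites to both, and the remaining odd sites to neither. The counting formula gives
\begin{equation}\label{count}
|\Omega(\gamma)|=\mathrm{const}\cdot\prod_{i<j}(j-i)^{e_ie_j/2},
\end{equation}
with a positive constant that depends only on $M$ and on the set of steps.

Let $\mathbb P_\gamma$ be the uniform law on $\Omega(\gamma)$ and put $G=F-F'$. Then $G=\hat\gamma$ on the top side and $G=0$ on the other three sides. Along an edge $G$ changes by at most $1$, so it has constant sign on each component of $\{G\ne0\}$. We need two events.

Suppose that the first and last nonzero values of $\gamma$ are $\gamma(\ell)=\gamma(r)=1$. Let $\gamma^*$ equal $2-\gamma$ on $[\ell,r]$ and $0$ elsewhere. Let $I$ be the segment of the top side from $(2\ell-1,M)$ to $(2r+1,M)$. The \emph{crossing event} $C$ is that the two ends of $I$ are connected in $\{G\ge1\}$.

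Suppose next that $J_1<\dots<J_\nu$ are disjoint intervals, called \emph{blocks}, and that $\gamma$ vanishes outside their interiors. Identify $J_l$ with the top vertices $(i,M)$ such that $i/2\in J_l$. Two blocks are \emph{linked} if some component of $\{G\neq0\}$ meets both. Let $E$ be the event that a chain of linked blocks joins $J_1$ to $J_\nu$; it always holds if $\nu=1$. For $\eta\in\{\pm1\}^\nu$, let $\eta\gamma$ be $\gamma$ multiplied by $\eta_l$ on $J_l$.

\begin{lemma}\label{GT}
\textup{(i)} If $\gamma_1\le\gamma_2$, then $\mathbb P_{\gamma_1}$ and $\mathbb P_{\gamma_2}$ can be coupled so that $G_1\le G_2$.

\textup{(ii)} $|\Omega(\gamma)|\,\mathbb P_\gamma(C)=|\Omega(\gamma^*)|\,\mathbb P_{\gamma^*}(C)$.

\textup{(iii)} $\sum_{\eta:\,\eta_1=1}\eta_\nu|\Omega(\eta\gamma)|
=\sum_{\eta:\,\eta_1=1}\eta_\nu|\Omega(\eta\gamma)|\,\mathbb P_{\eta\gamma}(E)$.
\end{lemma}

\begin{proof}
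Let $F,F'$ be any two height functions and let $a\in\mathbb Z$. Let $S\subset\Lambda$ be such that every edge between $S$ and its complement has an endpoint where $F-F'=a$. The \emph{swap at level $a$} replaces $(F,F')$ by $(F'+a,F-a)$ on $S$. The old and new formulae agree where $F-F'=a$, so one of them is valid at both ends of any given edge. Thus the swap preserves the edge conditions. On $S$ it changes $G$ to $2a-G$.

(i) Take independent uniform height functions $F_1,F_2$ with prescribed top values $F_1\le F_2$. Swap at level $0$ on all components of $\{F_1\ne F_2\}$ that avoid the boundary. This is an involution, so the new second function $\tilde F_2$ has the law of $F_2$. It equals $F_1$ on the swapped components and exceeds $F_1$ on the other components. Hence $(F_1,\tilde F_2)$ is an ordered coupling. In view of \eqref{top}, we apply this to the functions $F$, and independently with the opposite order to the functions $F'$.

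(ii) Let $O$ be the component of $\{G\le0\}$ that contains $\partial\Lambda\setminus I$. By planar duality on a triangulation, $C$ holds exactly when $O\cap I=\emptyset$. Every vertex outside $O$ and adjacent to it has $G=1$. On $C$, swap at level $1$ on $\Lambda\setminus O$. This leaves $O$ unchanged and turns the data \eqref{top} for $\gamma$ into those for $\gamma^*$. The same operation is its inverse.

(iii) When $E$ fails, swap at level $0$ on all components of $\{G\neq0\}$ that meet $J_\nu$ or a block joined to it by a chain. The set $\{G\ne0\}$ is unchanged, $\eta_1$ is kept and $\eta_\nu$ is reversed. This involution cancels all terms outside $E$.
\end{proof}

\subsection{Passage to real charges}
Fix $L=2N+4$ points $0<\xi_1<\dots<\xi_L<1$. We identify a real vector $\psi=(q_1,\dots,q_L)$ of sum zero with the \emph{profile} $\psi(\xi)=\sum_jq_j\mathbf 1_{\xi>\xi_j}$, and put
\[
W(\psi)=\prod_{i<j}(\xi_j-\xi_i)^{q_iq_j/2}.
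\]
The \emph{blocks} of $\psi$ are the components of its closed support. For $\sigma\in\Sigma_0$ let
\begin{equation}\label{psi}
\psi^\pm_\sigma=(1,-1,-b\sigma,\pm1,\mp1),\qquad
\psi^*_\sigma=(1,1,b\sigma,-1,-1).
\end{equation}
With $d_i=-(\sigma_1+\dots+\sigma_i)$, the successive values of $\psi_\sigma^\pm$ on $(\xi_1,\xi_L)$ are
\[
1,\ bd_0,\ bd_1,\ \dots,\ bd_{2N},\ \pm1,\qquad d_0=d_{2N}=0 .
\]
On the same interval $\psi^*_\sigma=2-\psi^+_\sigma$.

We now round profiles to paths. Fix an odd integer $K>\max(1,b,|2\alpha-1|)$, take $M$ large and put $a_j=\lfloor M\xi_j\rfloor$. Call the intervals $[a_j,a_j+K]$ \emph{ramps}. Let $\vartheta(i)=1/2$ on the ramps, and let $\vartheta(i)$ be the fractional part of $i/\sqrt M$ elsewhere. For a profile with all $|q_j|<K$ define
\begin{equation}\label{round}
v(i)=\sum_jq_j\min\Big(1,\frac{(i-a_j)_+}K\Big),\qquad
\gamma[\psi](i)=\sgn(v(i))\,\big\lfloor|v(i)|+\vartheta(i)\big\rfloor .
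\end{equation}
On a ramp, $v$ has increments of modulus less than $1$ and is rounded to a nearest integer. Between ramps, $v$ is constant and is rounded up or down. So $\gamma[\psi]$ is a path, and it has $O(\sqrt M)$ steps. Since $\int_0^1\lfloor u+\vartheta\rfloor\,d\vartheta=u$, the bounded functions $\widehat{\gamma[\psi]}(\lfloor2M\xi\rfloor)$ converge weakly to $\psi(\xi)$.

To a block $[\xi_j,\xi_l]$ of $\psi$ we attach the block $[a_j,a_l+K]$ of $\gamma[\psi]$. Changing the sign on a block commutes with \eqref{round}. We write $\gamma_\sigma=\gamma[\psi^+_\sigma]$ and $\gamma_\sigma^*=(\gamma_\sigma)^*$.

\begin{lemma}\label{ratio}
Let $\tilde\psi$ be obtained from $\psi$ by changing the sign on some blocks. Then, as $M\to\infty$,
\[
\frac{|\Omega(\gamma[\tilde\psi])|}{|\Omega(\gamma[\psi])|}\to\frac{W(\tilde\psi)}{W(\psi)},
\qquad
\frac{|\Omega(\gamma^*_\sigma)|}{|\Omega(\gamma_\sigma)|}\to\frac{W(\psi^*_\sigma)}{W(\psi^+_\sigma)} .
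\]
\end{lemma}

\begin{proof}
In each ratio the two paths have the same set of steps. Let $T_1$ consist of the steps whose sign is kept, and $T_2$ of the others. In the second ratio $T_1$ consists of the first and the last step. Each group has $\sum e_i=0$. The distance between the groups is of order $M$; in the second ratio this holds because $\gamma_\sigma=1$ between the first two ramps and between the last two. By \eqref{count}, the logarithm of the ratio is
\[
-\sum_{i\in T_1}\sum_{j\in T_2}e_ie_j\log\Big|\frac i{2M}-\frac j{2M}\Big| .
\]
Replace the logarithm by a smooth kernel that agrees with it outside a small neighbourhood of the diagonal, and integrate by parts in both variables. The primitives of the two measures $\sum e_i\delta_{i/2M}$ are bounded. They converge weakly to the primitives of the corresponding two groups of charges of the profile. The limit is therefore $-\sum q_iq_j\log|\xi_i-\xi_j|$, with $i$ in the first group and $j$ in the second, as claimed.
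\end{proof}

Only finitely many profiles occur in this paper for given $N$, $\beta$ and $k$. We pass to a subsequence of $M$ along which all the associated probabilities converge, and set
\begin{equation}\label{p}
p(\sigma)=\lim\mathbb P_{\gamma^*_\sigma}(C),\qquad
\pi(\psi)=\lim\mathbb P_{\gamma[\psi]}(E).
\end{equation}
Divide Lemma \ref{GT}(iii) by $|\Omega(\gamma[\psi])|$ and apply Lemma \ref{ratio}. This gives
\begin{equation}\label{switch}
\sum_{\eta:\,\eta_1=1}\eta_\nu W(\eta\psi)=\sum_{\eta:\,\eta_1=1}\eta_\nu W(\eta\psi)\,\pi(\eta\psi).
\end{equation}

\subsection{An inequality for the Leznov lattice}

\begin{proposition}\label{A}
For every $\beta>0$,
\[
\sum_{\sigma\in\Sigma_0}\big(W(\psi^+_\sigma)-W(\psi^-_\sigma)\big)\ \ge\
\sum_{\sigma\in\Sigma_0}p(\sigma)W(\psi^*_\sigma),
\]
with equality if $\beta\ge1$.
\end{proposition}

\begin{proof}
The family $\{\psi^\pm_\sigma\}$ is closed under sign changes on blocks other than the first, and the superscript is the sign of the last block. Each block has one sign, and linked blocks have the same sign. Hence $\pi(\psi_\sigma^-)=0$. Summing \eqref{switch} over the orbits, we find that the left side equals $\sum_\sigma W(\psi^+_\sigma)\pi(\psi^+_\sigma)$.

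For $\gamma_\sigma$ we have $C\subset E$. If $b\ge1$, the nonzero sites of $\gamma_\sigma$ in each block form an interval. They then lie in a single component of $\{G\ne0\}$, so $C=E$. Finally, Lemmas \ref{GT}(ii) and \ref{ratio} give
\[
W(\psi^+_\sigma)\lim\mathbb P_{\gamma_\sigma}(C)=W(\psi^*_\sigma)\,p(\sigma).\qedhere
\]
\end{proof}

To return to the eigenvalues, take $0<\ve<1$ and let $\xi_1,\dots,\xi_L$ be the images of
\begin{equation}\label{points}
-\ve<0<t_1<\dots<t_{2N}<c<\infty
\end{equation}
under $t\mapsto(t+1)/(2t+4)$. Since $\sum q_j=0$, a M\"obius change of the points multiplies $W$ by a positive factor that depends only on the numbers $q_j^2$. This factor is common to all terms. We may therefore evaluate $W$ at the points \eqref{points}, omitting the factors that contain $\infty$. Put
\[
A=-\frac b2\sum_i\sigma_i\log\Big(1+\frac\ve{t_i}\Big)=\frac{\ve Q}2+O(\ve^2),\qquad
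\kappa=\sqrt{1+\ve/c}.
\]
Then
\[
W(\psi^\pm_\sigma)=\ve^{-1/2}\kappa^{\pm1}V(\sigma)e^{A\pm B},\qquad
W(\psi^*_\sigma)=\ve^{1/2}(c\kappa)^{-1}V(\sigma)e^{X-A+B}.
\]
After replacing $\sigma$ by $-\sigma$ in the terms with $\psi^-_\sigma$, the left side in Proposition \ref{A} becomes
\[
\ve^{-1/2}\av{e^B(\kappa e^A-\kappa^{-1}e^{-A})}_0
=\ve^{1/2}\av{e^B(Q+c^{-1})}_0+O(\ve^{3/2}).
\]
Let $\ve\to0$ along a sequence on which $p$ converges to a function $p_c:\Sigma_0\to[0,1]$. We obtain
\begin{equation}\label{Ac}
\av{(1+cQ)e^B}_0\ \ge\ \av{p_c\,e^{B+X}}_0,\qquad\text{with equality if }\beta\ge1 .
\end{equation}
Next let $c\to\infty$ along a sequence on which $p_c\to p_\infty$. Since $\av Q_0=0$ and $cB\to Y/2$,
\begin{equation}\label{Ainf}
\av{1+\tfrac12YQ}_0\ \ge\ \av{p_\infty e^{X}}_0,\qquad\text{with equality if }\beta\ge1 .
\end{equation}
This already yields a statement about the uncoupled equation \eqref{L1}.

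\begin{corollary}\label{unc}
Define $f_n$ as in Theorem \ref{main}\textup{(ii)}, but with $\sqrt\beta$ in place of $s$. Then
\[
(D_yD_z-2e^{D_n}+2)f_n\cdot f_n\le0
\]
holds for all $N\geq1$ and all $w$ if and only if $\beta\ge1$.
\end{corollary}

\begin{proof}
By \eqref{dup} the left side is $2\int\av{1+\frac12YQ-e^X}_0d\mu_{\omega_n}$. For $\beta\ge1$ the integrand equals $\av{(p_\infty-1)e^X}_0\le0$. For $N=1$ and $u=\log(t_2/t_1)$ it is a positive multiple of $b^2(\cosh u-1)-(\cosh bu-1)$, which is positive when $b<1$.
\end{proof}

\section{Matrix integrals and the Pfaffianized Leznov lattices}

We first show that the same function $p$ controls the coupling term. We then treat the semi-discrete and the continuous lattice in turn.

\subsection{The coupling term}
Define the profiles
\[
\chi_\sigma=\begin{cases}
(1,\,2\alpha-1,\,b\sigma,\,-1,\,1-2\alpha),&\sigma\in\Sigma_0,\\
(1,\,2\alpha-1,\,b\sigma,\,1,\,2\alpha-1),&\sigma\in\Sigma_{-k}.
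\end{cases}
\]
Their charges sum to zero because $2\alpha=kb$. Their successive values are
\[
1,\ b(k-d_0),\ \dots,\ b(k-d_{2N}),\ \pm(2\alpha-1).
\]
The walk $k-d_i$ goes from $k$ to $\pm k$, with the upper signs for $\sigma\in\Sigma_0$.

\begin{lemma}\label{order}
Let $\sigma\in\Sigma_0$ and $\delta_\sigma=\gamma[\chi_\sigma]$. Then $\delta_\sigma\ge\gamma_\sigma^*$ if $\alpha\ge1$, and $\delta_\sigma\le\gamma_\sigma^*$ if $\alpha\le1$.
\end{lemma}

\begin{proof}
Let $v$ and $v'$ be the functions in \eqref{round} for $\psi^+_\sigma$ and $\chi_\sigma$. For $i\le a_2$ we have $v'=v$, and for $i\ge a_L$ we have $v'=(2\alpha-1)v$. In both ranges $0\le v\le1$ and $\gamma^*_\sigma=\gamma_\sigma$, so the claim follows because rounding is monotone.

For $a_2<i<a_L$ we have $\gamma^*_\sigma=2-\gamma_\sigma$, so we must compare $\gamma_\sigma+\delta_\sigma$ with $2$. In this range $v+v'-2$ has the sign of $\alpha-1$.

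On a ramp the integer $\gamma_\sigma+\delta_\sigma$ differs from $v+v'$ by at most $1$. This proves the claim if $\alpha\ne1$. If $\alpha=1$, all charges are integers. As $K$ is odd, no half-integer values occur, and the difference is less than $1$.

Off the ramps, $(v,v')$ equals $(1,2\alpha-1)$, where the claim is clear, or $(bd,b(k-d))$ with $d\in\mathbb Z$. If $d\le0$ or $d\ge k$, then
\[
\gamma_\sigma+\delta_\sigma=\lfloor u+2\alpha\rfloor-\lfloor u\rfloor,\qquad u=\min(|v|,|v'|)+\vartheta .
\]
This is at least $2$ for $\alpha\ge1$ and at most $2$ for $\alpha\le1$. The only other case is $k=2$, $d=1$. There $\gamma_\sigma=\delta_\sigma=\lfloor\alpha+\vartheta\rfloor$, and the same conclusion holds.
\end{proof}

\begin{proposition}\label{B}
The quantity
\[
\sum_{\sigma\in\Sigma_0}W(\chi_\sigma)-\sum_{\sigma\in\Sigma_{-k}}W(\chi_\sigma)
-\sum_{\sigma\in\Sigma_0}p(\sigma)W(\chi_\sigma)
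\]
is nonnegative if $\alpha\ge1$ and nonpositive if $\alpha\le1$.
\end{proposition}

\begin{proof}
The family $\{\chi_\sigma\}$ is closed under sign changes on blocks other than the first. A change on the last block exchanges $\Sigma_0$ and $\Sigma_{-k}$, and a profile with a single block has $\sigma\in\Sigma_0$. By \eqref{switch}, the quantity in question therefore equals
\begin{equation}\label{diff}
\sum_{\sigma\in\Sigma_0}\big(\pi(\chi_\sigma)-p(\sigma)\big)W(\chi_\sigma)
-\sum_{\sigma\in\Sigma_{-k}}\pi(\chi_\sigma)W(\chi_\sigma).
\end{equation}
For $\sigma\in\Sigma_0$, let $G$ and $G^*$ have the laws given by $\mathbb P_{\delta_\sigma}$ and $\mathbb P_{\gamma^*_\sigma}$. We couple them by Lemmas \ref{GT}(i) and \ref{order}. The symbols $\ell$, $r$ and $I$ refer to $\gamma_\sigma$.

\emph{Case $\alpha\ge1$.} Every block of $\chi_\sigma$ has one sign. For $\sigma\in\Sigma_{-k}$ the first and last blocks have opposite signs, so the second sum in \eqref{diff} vanishes. For $\sigma\in\Sigma_0$ we have $G\ge G^*$, and the ends of $I$ lie in the first and last blocks of $\delta_\sigma$. Thus $C$ for $G^*$ implies $E$ for $G$, and $\pi(\chi_\sigma)\ge p(\sigma)$.

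\emph{Case $\alpha\le1$.} It suffices to prove $\pi(\chi_\sigma)\le p(\sigma)$ for $\sigma\in\Sigma_0$. Now $G\le G^*$, and we show that $E$ for $G$ implies $C$ for $G^*$.

Consider a block on which $\chi_\sigma$ takes positive values. With $v'$ as in Lemma \ref{order}, the sites of the corresponding lattice block where $v'>0$ form an interval $T$. Wherever $\chi_\sigma>0$ we have $\psi_\sigma^+\le1$. Indeed, $b(k-d)>0$ gives $bd\le(k-1)b$, which is $0$ for $k=1$ and $\alpha$ for $k=2$. Hence $\gamma_\sigma\le1$ on $T$, except possibly on the two ramps at its ends. On these ramps $\gamma_\sigma$ is monotone, and it is at most $1$ at their inner ends. It follows that
\[
T'=T\cap\{\gamma^*_\sigma\ge1\}=T\cap[\ell,r]\cap\{\gamma_\sigma\le1\}
\]
is an interval. By Lemma \ref{order} it contains every site of the block where $\delta_\sigma\ge1$. So all vertices of the block with $G\ge1$ are connected to $T'$, and to each other, in $\{G^*\ge1\}$.

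For the first block, $T'$ contains $\ell$. For the last block, $T'$ contains $a_{L-1}$, and $\gamma^*_\sigma\ge1$ on $[a_{L-1},r]$. Thus these two intervals are connected in $\{G^*\ge1\}$ to the left and right ends of $I$, respectively.

On $E$, take a shortest chain of linked blocks from the first block to the last. If there is only one block, $C$ holds by the preceding paragraph. Otherwise the first block is positive, and every block except possibly the last has one sign. All components in the chain are therefore positive, and so lie in $\{G^*\ge1\}$. Together with the intervals $T'$ they connect the two ends of $I$.
\end{proof}

Evaluating $W$ at the points \eqref{points} as before gives
\[
W(\chi_\sigma)=\ve^{\alpha-1/2}c^{-\alpha}\kappa^{\mp1}V(\sigma)\,e^{\alpha X-A\pm B},
\]
with the upper signs for $\sigma\in\Sigma_0$. Also $\av{e^{\alpha X-B}}_{-k}=\av{e^{B-\alpha X}}_k$. Let $\ve\to0$, and then $c\to\infty$, along the sequences used for \eqref{Ac} and \eqref{Ainf}. For $\alpha\ge1$, Proposition \ref{B} gives
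\begin{align}
\av{e^{B+\alpha X}}_0-\av{e^{B-\alpha X}}_k&\ \ge\ \av{p_c\,e^{B+\alpha X}}_0,\label{Bc}\\
\av{e^{\alpha X}}_0-\av{e^{-\alpha X}}_k&\ \ge\ \av{p_\infty e^{\alpha X}}_0 .\label{Binf}
\end{align}
For $\alpha\le1$ both inequalities are reversed.

Two observations will be used below. First, $\alpha\ge1$ implies $\beta\ge4/k^2\ge1$, so \eqref{Ac} and \eqref{Ainf} are then equalities. Second, $X>0$ for $\sigma=(-1,\dots,-1,1,\dots,1)\in\Sigma_0$.

\subsection{The Pfaffianized semi-discrete Leznov lattice}
We prove Theorem \ref{main}(i). Take $c=1$ and put
\[
\Psi(a)=\av{e^B(p_1e^{aX}-1)}_0,\qquad a>0.
\]
By \eqref{Ac} we have $\av{Qe^B}_0\ge\Psi(1)$, with equality if $\alpha\ge1$. Inserting this and \eqref{Bc} in \eqref{rhod} gives
\[
\rho'\le\alpha\Psi(1)-\Psi(\alpha)\quad(\alpha\ge1),\qquad
\rho'\ge\alpha\Psi(1)-\Psi(\alpha)\quad(\alpha\le1).
\]
For each $\sigma$, the function
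\[
\frac{p_1e^{aX}-1}a=p_1\frac{e^{aX}-1}a-\frac{1-p_1}a
\]
is nondecreasing in $a$, and strictly increasing if $X\neq0$. So $\Psi(a)/a$ is strictly increasing. Hence $\rho'<0$ for $\alpha>1$, $\rho'>0$ for $\alpha<1$, and $\rho'=0$ for $\alpha=1$. Integration proves the assertion for $R'$. \qed

\subsection{The Pfaffianized Leznov lattice}
We prove Theorem \ref{main}(ii). Put $\Phi(a)=\av{p_\infty e^{aX}-1}_0$. Inserting \eqref{Ainf} and \eqref{Binf} in \eqref{rho} gives
\[
\rho\le\alpha^2\Phi(1)-\Phi(\alpha)\quad(\alpha\ge1),\qquad
\rho\ge\alpha^2\Phi(1)-\Phi(\alpha)\quad(\alpha\le1).
\]
It remains to show that $\Phi(a)/a^2$ is strictly increasing for $a>0$. Pair $\sigma$ with $-\sigma$, choosing $X(\sigma)\ge0$, and write $u=aX(\sigma)$ and $p_\pm=p_\infty(\pm\sigma)$. Then
\[
a^3\frac{d}{da}\,\frac{p_+e^u+p_-e^{-u}-2}{a^2}=4+p_+(u-2)e^u-p_-(u+2)e^{-u}.
\]
For $u\ge2$ this is positive, since $(u+2)e^{-u}\le2$. For $0\le u\le2$ it is smallest when $p_+=p_-=1$, where it equals
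\[
4+2u\sinh u-4\cosh u=\sum_{j\ge2}\frac{4(j-1)}{(2j)!}\,u^{2j}.
\]
Every pair thus contributes a nonnegative derivative, and a pair with $X>0$ contributes a positive one. So $\rho$ has the sign of $1-\alpha$, and integration completes the proof of Theorem \ref{main}. \qed

\subsection{Sharpness and an example}
Let $\mathbb E$ and $\Cov$ refer to the $N$-particle ensemble with weight $\omega$. Dividing $R$ by $-2f_n^2$, we see that
\begin{multline}\label{cov}
\mathbb E\Big[\prod t_i^{s}\Big]\,\mathbb E\Big[\prod t_i^{-s}\Big]-1
-\frac{Z_{N+k}[t^{-s}\omega]\,Z_{N-k}[t^s\omega]}{Z_N[\omega]^2}\\
+s^2\Cov\Big(\sum t_i,\sum t_i^{-1}\Big)
\end{multline}
has the sign of $k^2\beta-4$.

The coefficient $s^2$ of the covariance is optimal for every $N\ge k$ when $k^2\beta>2$. To see this, let $\omega$ be the indicator function of $[1,1+\ve]$. Let $v_N>0$ be the variance of $\sum t_i$ for the uniform weight on $[0,1]$. As $\ve\to0$, the first two terms of \eqref{cov} sum to $s^2v_N\ve^2+o(\ve^2)$, the third is $O(\ve^{k^2\beta})$, and the covariance is $-v_N\ve^2+o(\ve^2)$. With a coefficient $\lambda\neq s^2$, the expression therefore has the sign of $s^2-\lambda$ for small $\ve$. So the coefficient cannot be increased when $k^2\beta>4$, and cannot be decreased when $2<k^2\beta<4$.

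As an example take $k=1$, $s=\beta/2$ and $\omega=t^ae^{-t}$ with $a>\max(0,s-1)$. The Laguerre form of Selberg's integral \cite{F} is
\[
Z_N[t^ae^{-t}]=\prod_{j=0}^{N-1}\frac{\Gamma(a+1+js)\,\Gamma((j+1)s)}{\Gamma(s)} .
\]
Integration by parts gives $\mathbb E\sum t_i^{-1}=N/a$, and scaling then shows that the covariance is $-N/a$. With $(u)_s=\Gamma(u+s)/\Gamma(u)$, the expression \eqref{cov} becomes
\[
\frac{(a+1+(N-1)s)_s-(Ns)_s}{(a+1-s)_s}-1-\frac{s^2N}a .
\]
For $\beta=2,4,6$ it equals $-N/a$, $0$ and $9N(3N+1)/(a(a-1))$, in agreement with the theorem.

\section{Conclusion and discussion}

We have shown that the first equation of the Pfaffianized Leznov lattice, and that of its semi-discrete version, persist for every Dyson index as inequalities valid for arbitrary weights. The orthogonal and symplectic solutions of \cite{SY} are exactly the points where the direction changes. Since $w$ may contain an indicator function, the result also applies to the integrals that define gap probabilities.

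The theorem concerns the first equation of each system. This is enough to exclude every other $\beta$, but we make no claim about the signs of the other three residuals. In Theorem \ref{main}(i) the variable $m$ is scaled by $\sqrt\beta$, while the other variables are scaled by $s$. The two scalings agree at $\beta=4/k^2$, and we do not know whether the result holds when $m$ is also scaled by $s$. It would also be interesting to find the function $p$ explicitly, since \eqref{Ac} and \eqref{Ainf} are exact identities for all $\beta\ge1$.

\end{document}
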